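\documentclass[12pt]{article}
\usepackage{amssymb,amsmath,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{construction}{Construction}
\newtheorem{question}{Question}
\newcommand{\ZZ}{\mathbb{Z}}

\begin{document}
\title{Robust positioning sequences and arrays}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A cyclic $q$-ary sequence is \emph{$(n,d)$-robust} if any two of its
windows of length $n$ differ in at least $d$ places. Such a sequence
allows a device to find its position from a short and noisy reading.
The windows form an error-correcting code, so the period is at most
$A_q(n,d)$, the size of a largest code of length $n$ and minimum
distance $d$.

We show that there is always an $(n,d)$-robust sequence of period at
least $q^{-Kd}A_q(n,d)$, where $K$ is an absolute constant. This
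determines the optimal redundancy to within an additive constant for
every fixed $q$ and $d$, in terms of that of the best code. In
particular, the longest binary sequence has period
$\Theta(2^n/n^{\lfloor (d-1)/2\rfloor})$ when $d$ is fixed. We also
find the order of magnitude of the largest square binary array whose
$n\times n$ windows are at mutual distance at least $d$.

Our constructions use markers of adjustable density, an idea taken
from Blackburn's work on non-overlapping codes.
\end{abstract}

\section{Introduction}
\label{sec:introduction}

Let $F$ be an alphabet of cardinality $q\geq 2$, and let $n$ and $d$ be
integers with $n\geq d\geq 1$. Let $s=(s_\tau)_{\tau\in\ZZ_N}$ be a
cyclic sequence over $F$. The \emph{window} of $s$ at position $\tau$
is the word $s_\tau s_{\tau+1}\cdots s_{\tau+n-1}$. We call $s$ an
\emph{$(n,d)$-robust positioning sequence} of period $N$ if the windows
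at any two distinct positions of $\ZZ_N$ are at Hamming distance at
least $d$. For example, the binary sequence $0010111$ is
$(6,3)$-robust: its windows are
\[
001011,\ 010111,\ 101110,\ 011100,\ 111001,\ 110010,\ 100101.
\]
We write $P_q(n,d)$ for the largest period of such a sequence, and
$A_q(n,d)$ for the largest cardinality of a $q$-ary code of length $n$
and minimum distance at least $d$. Clearly
\begin{equation}
\label{eqn:upper}
1\leq P_q(n,d)\leq A_q(n,d).
\end{equation}
The \emph{redundancy} of a sequence with $N$ windows, or of a code with
$N$ codewords, is $n-\log_q N$. Everything we prove also holds for
non-cyclic sequences, since the upper bound is the same and a cyclic
sequence may be cut open.

When $d=1$, de Bruijn sequences~\cite{deBruijn} meet the upper
bound in~\eqref{eqn:upper}. For larger $d$, the basic problem is to
decide how much is lost by insisting that the codewords are the windows
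of one sequence. Kumar and Wei~\cite{KumarWei} studied the distance
between windows of m-sequences. Hagita, Matsumoto, Natsu and
Ohtsuka~\cite{Hagita} obtained sequences with $d=3$ that essentially
meet the upper bound for special lengths $n$, assuming a conjecture on
primitive polynomials. Berkowitz and Kopparty~\cite{BerkowitzKopparty}
gave explicit sequences and arrays of high rate that tolerate a constant
fraction of errors. For fixed $d$, Chee, Dao, Kiah, Ling and
Wei~\cite{Chee} constructed binary sequences and arrays whose
\emph{redundancy} is within a constant factor of the sphere-packing
bound, and Wei~\cite{Wei} brought the redundancy closer to that bound.
As far as we know, the order of magnitude of $P_2(n,d)$ for general
fixed $d$ has remained open. (For the covering version of the problem,
the order of magnitude was recently found by Ta and Vu~\cite{TaVu}.)

Our main aim is to settle this problem, over every alphabet. We prove
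that there is an absolute constant $K$ such that
\[
q^{-Kd}A_q(n,d)\leq P_q(n,d)\leq A_q(n,d)
\]
for all $q$, $n$ and $d$. So when $q$ and $d$ are fixed, the
\emph{period} is within a constant factor of the upper bound. The proof
starts from an arbitrary optimal code, and so applies even when the
order of magnitude of $A_q(n,d)$ is unknown. A second aim is to prove
the corresponding result for binary arrays. Ours are existence results:
unlike the authors of~\cite{BerkowitzKopparty,Chee,Wei}, we do not
provide efficient algorithms for finding a position.

The idea we build on comes from Blackburn's construction of
non-overlapping codes~\cite{Blackburn}. He marks the start of a
codeword by any member of a set $S$ of words, and forbids members of $S$
later in the codeword. When $S$ is adjusted to have density about
$1/(2n)$, a union bound shows that a constant times $1/n$ of all words
survive. So the marker costs $\log_q n+O(1)$ symbols, and it
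distinguishes $n$ shifts. We take $S$ to be, in essence, a Hamming ball.
Enlarging a suitable ball by $O(d)$ multiplies its size by only
$q^{O(d)}$, so such a marker can be made to survive errors cheaply. We
use markers twice. One marker locates the boundaries between the
codewords in our sequence. Two more, with shifts replaced by
translations, store a description of how one codeword differs from the
next. Every value stored gives rise to new windows, so the space used
for storage is almost entirely recovered.

The plan of listing codewords in a slowly changing order, separated by
markers, is used in~\cite{BerkowitzKopparty,Chee}. Constraints on the
weights of windows were used to make non-overlapping codes tolerate
errors by Levy and Yaakobi~\cite{LevyYaakobi}. Our use of Euler circuits
follows the classical construction of de Bruijn sequences.

The paper is organised as follows.

In Section~\ref{sec:codes} we fix notation, and find large codes whose
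codewords are linked by short steps. In Section~\ref{sec:markers} we
construct our markers.

In Section~\ref{sec:construction} we give a general construction of
robust positioning sequences from graphs, and apply it when the alphabet
is large. Section~\ref{sec:general} contains the proof of our bound for
all parameters.

Finally, in Section~\ref{sec:arrays}, we turn to arrays.

\section{Codes in connected sets}
\label{sec:codes}

Let $p$ be the smallest prime dividing $q$. We identify $F$ with the
group $\ZZ_p\times\ZZ_{q/p}$, and regard $\ZZ_p$ as a subgroup of $F$. A
symbol is \emph{heavy} if its first component is non-zero. We refer to
the coordinates of a word as \emph{cells}. For a set $H$ of cells,
$w_H(x)$ is the number of cells of $H$ in which $x$ is heavy; we omit
$H$ when it consists of all cells. Throughout, we write $L=n/d$.

The \emph{density} of a set $D\subseteq F^m$ is $|D|/q^m$. We say that
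$D$ is \emph{connected} if any two of its words are joined by a chain in
$D$ whose consecutive words differ in one cell. We say that $D$ is
\emph{linked} if the same holds with consecutive words differing in
fewer than $2d$ cells. Products and projections of connected sets are
connected.

The first half of the following proof is the averaging argument of
Bassalygo and Elias.

\begin{lemma}
\label{lem:linked}
Let $d\leq m\leq n$, and let $D\subseteq F^m$ be a connected set of
density $\mu>0$. Then $D$ contains a linked code $C$ of minimum distance
at least $d$ such that
\[
|C|\geq \mu\, q^{m-n}A_q(n,d).
\]
\end{lemma}
\begin{proof}
Let $C$ be a largest code of minimum distance at least $d$ contained in
$D$. A random translate of an optimal code of length $m$ has on average
$\mu A_q(m,d)$ words in $D$. Shortening shows that
$A_q(m,d)\geq q^{m-n}A_q(n,d)$, so $C$ is large enough.

By maximality, every word of $D$ is within distance $d-1$ of $C$. Join
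two codewords by a chain of single changes in $D$, and replace each word
of the chain by a nearest codeword. Consecutive words of the new chain
are at distance at most $2(d-1)+1$, so $C$ is linked.
\end{proof}

Let $E_m$ be the set of words in $F^m$ with fewer than $2d$ non-zero
entries. When $m\leq n$ and $2d\leq n$, we have
\begin{equation}
\label{eqn:E}
|E_m|\leq q^{2d}\sum_{i=0}^{2d}\binom{n}{i}
\leq\left(\frac{eqn}{2d}\right)^{2d}\leq(2qL)^{2d}.
\end{equation}

\section{Markers}
\label{sec:markers}

For a fixed length $h$, let $\beta(\rho)$ be the density of the set
$\{x\in F^h: w(x)\leq\rho\}$. Our first lemma adjusts the size of this
set, leaving a margin of $M$ for errors.

\begin{lemma}
\label{lem:tune}
Let $h$, $M$ and $T$ be positive integers with $h\geq 8M$ and
$h\geq 8\ln(2T)$. Then there is an integer $\rho\geq0$ such that
\[
\beta(\rho+M)\leq\frac{1}{2T}\quad\text{and}\quad
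\beta(\rho)\geq\frac{q^{-4M-5}}{T}.
\]
\end{lemma}
\begin{proof}
A random symbol is heavy with probability $1-1/p\geq1/2$. By Hoeffding's
inequality~\cite{Hoeffding}, a sum of $h$ independent $\{0,1\}$-valued
random variables is at least $h/4$ below its mean with probability at
most $e^{-h/8}$. So $\beta(\lfloor h/4\rfloor)\leq 1/(2T)$. Let $\sigma$
be the largest integer with $\beta(\sigma)\leq1/(2T)$, and set
$\rho=\sigma-M$. Then $\sigma<h$ and $\rho+1>h/4-M\geq h/8$.

Let $a_i$ be the density of the words with $w(x)=i$. For
$\rho\leq i\leq\sigma$,
\[
\frac{a_{i+1}}{a_i}=\frac{(p-1)(h-i)}{i+1}\leq 8(p-1),
\]
and so $\beta(i+1)\leq 8p\,\beta(i)\leq q^4\beta(i)$. Hence
$\beta(\rho)\geq q^{-4(M+1)}\beta(\sigma+1)>q^{-4M-4}/(2T)$, and the
lemma follows.
\end{proof}

In the construction below, the cells form a group so that we may speak
of shifts. The marker occupies a set $H$ of cells. The set $Z$ consists
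of cells that are reserved for other purposes, and whose contents we do
not control.

\begin{construction}
\label{con:marker}
Let $\Omega$ be a finite abelian group, and let $\Delta$ and $\lambda$
be positive integers. Let $H$ and $Z$ be disjoint subsets of $\Omega$,
and write $h=|H|$. Suppose that $h\geq 8(\Delta+\lambda)$, that
$h\geq8\ln(2|\Omega|)$, and that
\begin{equation}
\label{eqn:overlap}
|(H+j)\cap(H\cup Z)|\leq\lambda\quad\text{for all non-zero }j\in\Omega.
\end{equation}
Let $\rho$ be given by Lemma~\ref{lem:tune} with $M=\Delta+\lambda$ and
$T=|\Omega|$, and set $Y_j=(H+j)\setminus(H\cup Z)$. Let $D_0$ be the
set of all words $x\in F^{\Omega\setminus Z}$ such that:
\begin{itemize}
\item $w_H(x)\leq\rho$;
\item $w_{Y_j}(x)>\rho+\Delta$ for all non-zero $j\in\Omega$.
\end{itemize}
\end{construction}

\begin{lemma}
\label{lem:marker}
The set $D_0$ is connected, and has density at least
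$q^{-4(\Delta+\lambda)-6}/|\Omega|$. Suppose that each of
$y,y'\in F^\Omega$ differs from some word of $D_0$ in at most $\kappa$
cells outside $Z$. Then for every non-zero $j\in\Omega$ there are more
than $\Delta-2\kappa$ cells $i$ with $y_i\neq y'_{i+j}$.
\end{lemma}
\begin{proof}
Choose $x$ at random. Since $h-\lambda\leq|Y_j|\leq h$, the probability
that $w_{Y_j}(x)\leq\rho+\Delta$ is at most
$\beta(\rho+\Delta+\lambda)\leq1/(2|\Omega|)$. So the second condition
holds with probability at least $1/2$. The two conditions involve
disjoint sets of cells, so $D_0$ has density at least $\beta(\rho)/2$.
This gives the bound we require.

Fix a heavy symbol. A word remains in $D_0$ when an entry in $H$ is
replaced by $0$, and when an entry outside $H$ is replaced by this
symbol. These changes lead from every word of $D_0$ to the same word, so
$D_0$ is connected.

The last statement holds because $w_H(y)\leq\rho+\kappa$, whereas
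$w_{H+j}(y')>\rho+\Delta-\kappa$.
\end{proof}

We now check that a suitable set $H$ exists when $\Omega$ is cyclic.
From here on, $L_0$ denotes a sufficiently large absolute constant.

\begin{lemma}
\label{lem:cyclic}
Suppose that $L\geq L_0$ and $n/2\leq\ell\leq n$. Let
$Z\subseteq\ZZ_\ell$ satisfy $|Z|\leq100\,d\ln L$. Then
Construction~\ref{con:marker} can be carried out with $\Omega=\ZZ_\ell$,
$\Delta=5d$ and $\lambda=16d$. The resulting set $D_0$ has density at
least $q^{-90d}/\ell$.
\end{lemma}
\begin{proof}
Let $h=\lceil16\,d\ln L\rceil$. We have $2\ell\leq2dL\leq L^{2d}$, so
$h\geq8\ln(2\ell)$. Also $h\geq 8\cdot21d$, as $L$ is large.

Choose $H$ uniformly from the $h$-subsets of $\ZZ_\ell\setminus Z$. Any
$i$ given cells all lie in $H$ with probability at most $\theta^i$,
where $\theta=h/(\ell-|Z|)=O((\ln L)/L)$. Fix $j\neq0$. The probability
that $|(H+j)\cap Z|\geq4d$ is at most
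\[
\binom{|Z|}{4d}\theta^{4d}\leq\left(\frac{e|Z|\theta}{4d}\right)^{4d}.
\]
If $|(H+j)\cap H|\geq12d$, then $H$ contains $4d$ disjoint pairs of the
form $\{i,i+j\}$, because each such pair meets at most two others. This
has probability at most
\[
\binom{\ell}{4d}\theta^{8d}\leq\left(\frac{e\ell\theta^2}{4d}\right)^{4d}.
\]
In both bounds the expression raised to the power $4d$ is
$O((\ln L)^2/L)$, with an absolute implied constant, and so is at most
$L^{-1/2}$. Thus~\eqref{eqn:overlap} fails with probability at most
$2(\ell-1)L^{-2d}<1$. The density bound follows from
Lemma~\ref{lem:marker}.
\end{proof}

\section{A construction of robust positioning sequences}
\label{sec:construction}

Our sequences list the words of a code one after another. A typical
window shows the end of one codeword and the start of the next, and this
mixture need not be a codeword. We can undo the mixing if we know the
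difference between the two codewords. The following definition captures
what is needed.

Consider a directed graph whose vertices are words in $F^m$ and whose
arcs carry labels. Loops and parallel arcs are allowed. The
\emph{increment} of an arc from $x$ to $\hat x$ is $\hat x-x$. A
\emph{hybrid} of the arc is a word that agrees, in each cell, with $x$
or with $\hat x$. We say that the graph is \emph{legible} if:
\begin{itemize}
\item it is connected, and at each vertex the in-degree and out-degree
are equal and positive;
\item arcs leaving the same vertex have distinct labels;
\item whenever two arcs have the same label, and a hybrid of one is at
distance less than $d$ from a hybrid of the other, the two arcs have the
same increment.
\end{itemize}
By the first condition, a legible graph has an Euler circuit, and has at
least as many arcs as vertices.

For the rest of this section and the next, we set
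\[
f=18d,\qquad m=n-2f,\qquad \ell=m+f,
\]
and we identify $\ZZ_\ell$ with $\{1,2,\ldots,\ell\}$. When $L\geq L_0$
we have $m\geq d$ and $\ell\geq n/2$.

\begin{construction}
\label{con:sequence}
Let $L\geq L_0$. Let $Z\subseteq\ZZ_\ell$ contain $\{m+1,\ldots,\ell\}$,
with $|Z|\leq100\,d\ln L$, and let $D_0$ be given by
Lemma~\ref{lem:cyclic}. Let $\Gamma$ be a legible graph with vertex set
$X\subseteq F^m$ such that:
\begin{itemize}
\item $X$ has minimum distance at least $d$;
\item every word of $X$ agrees outside $Z$ with a word of $D_0$;
\item the ends of any arc differ in fewer than $2d$ cells outside $Z$.
\end{itemize}
Represent the labels by words of $F^f$, called \emph{flags}, at mutual
distance at least $d$. Take an Euler circuit of $\Gamma$, with $R$ arcs.
Let its $i$th arc lead from $x_i$ to $x_{i+1}$ and have flag $\phi_i$,
where $i\in\ZZ_R$. Let $s$ be the cyclic sequence
\[
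x_0\,\phi_0\,x_1\,\phi_1\cdots x_{R-1}\,\phi_{R-1}.
\]
\end{construction}

\begin{lemma}
\label{lem:sequence}
The sequence $s$ is $(n,d)$-robust, and has period $\ell R\geq\ell|X|$.
\end{lemma}
\begin{proof}
We call the blocks $x_i\phi_i$ \emph{frames}, and number the positions
of $s$ so that position $\tau$ is in cell $\tau \bmod \ell$ of its
frame. Suppose that the windows at $\tau$ and $\tau'$ are at distance
less than $d$.

We begin by showing that $\tau\equiv\tau'\pmod\ell$. Form a word $y$ of
length $\ell$ by placing each of the first $\ell$ symbols of the window
at $\tau$ in its cell. These symbols come from at most two consecutive
frames, so $y$ differs from a word of $D_0$ in fewer than $2d$ cells
outside $Z$. Form $y'$ from the window at $\tau'$ in the same way, and
let $j=\tau'-\tau\bmod\ell$. Then $y_i\neq y'_{i+j}$ for fewer than $d$
cells $i$. Lemma~\ref{lem:marker}, with $\Delta=5d$ and $\kappa=2d$,
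shows that $j=0$.

Let $\phi_i$ and $\phi_{i'}$ be the first flags that begin inside the
two windows. They are preceded in their windows by the same number
$\alpha$ of symbols, where $\alpha<\ell$. Since $n=\ell+f$, both flags
lie entirely inside their windows. So they are equal, and arcs $i$ and
$i'$ have the same label.

Let $g=\min(\alpha,m)$. The first window contains the last $g$ symbols
of $x_i$ just before $\phi_i$, and the first $m-g$ symbols of $x_{i+1}$
just after it. Together these form a hybrid $z$ of arc $i$. The same
places in the second window give a hybrid $z'$ of arc $i'$, and $z$ and
$z'$ are at distance less than $d$. As $\Gamma$ is legible, the two arcs
have the same increment. Both $z-x_i$ and $z'-x_{i'}$ equal this
increment on the first $m-g$ cells and are zero elsewhere. Hence
$x_i-x_{i'}=z-z'$, and the minimum distance of $X$ forces $x_i=x_{i'}$.

An arc is determined by its initial vertex and its label, and occurs
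once in the circuit. So $i=i'$, and therefore $\tau=\tau'$.
\end{proof}

When the alphabet is large, a flag has room to name the increment
itself.

\begin{theorem}
\label{thm:large}
If $L_0\leq L\leq 2q$, then $P_q(n,d)\geq q^{-126d}A_q(n,d)$.
\end{theorem}
\begin{proof}
Take $Z=\{m+1,\ldots,\ell\}$, so that $D_0\subseteq F^m$. By
Lemmas~\ref{lem:linked} and~\ref{lem:cyclic}, $D_0$ contains a linked
code $X$ of minimum distance at least $d$ with
\[
\ell|X|\geq q^{-90d}q^{-36d}A_q(n,d).
\]
Draw an arc from $x$ to $\hat x$, labelled $\hat x-x$, whenever
$x,\hat x\in X$ and $\hat x-x\in E_m$. Every vertex has a loop, every
arc has a reverse, and the label of an arc is its increment. So the
graph is legible.

We have $q\geq L_0/2\geq4$, so~\eqref{eqn:E} shows that there are at
most $(4q^2)^{2d}\leq q^{6d}$ labels. A ball of radius $d-1$ in $F^f$
has at most $2^fq^d$ words, so a greedy choice yields at least
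$(q/2)^fq^{-d}\geq q^{8d}$ flags. The theorem now follows from
Lemma~\ref{lem:sequence}.
\end{proof}

When $q$ and $d$ are fixed, an increment takes about $\log n$ symbols to
describe. Flags of this length would shrink the period by a power
of~$n$. The next section removes this loss.

\section{Good sequences for all parameters}
\label{sec:general}

We store the description of the increment inside the codeword, in a
block of cells that we call a \emph{register}. A register holds one of
$T$ values, which can be read in spite of errors. The word in the
register continues to carry other information, so that the $T$ values
together use a proportion $q^{-O(d)}$ of all possible words. The proof
uses the same marker argument as before, with translations in place of
shifts.

\begin{lemma}
\label{lem:register}
Let $W=\ZZ_p^k$ and $T=p^k$. Suppose that $h\geq40d$ and
$h\geq8\ln(2T)$. Then there are a linear map $u:W\rightarrow\ZZ_p^h$ and
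a connected set $D_1\subseteq F^h$, of density at least $q^{-26d}/T$,
with the following property. If $y,y'\in D_1$ and $a\neq a'$, then
$y+u(a)$ and $y'+u(a')$ are at distance more than $5d$.
\end{lemma}
\begin{proof}
For a linear map $u$, define
\[
D_1=\{y\in F^h: w(y+u(a))>w(y)+5d\text{ for all non-zero }a\in W\}.
\]
Let $\rho$ be given by Lemma~\ref{lem:tune} with $M=5d$, and choose $u$
at random. When $a\neq0$, the vector $u(a)$ is uniform in $\ZZ_p^h$. So
for any fixed $y$, the probability that $w(y+u(a))\leq\rho+5d$ is at
most $1/(2T)$. Each $y$ with $w(y)\leq\rho$ therefore lies in $D_1$ with
probability at least $1/2$. We fix $u$ so that $D_1$ has density at
least $\beta(\rho)/2\geq q^{-26d}/T$.

Replace an entry of $y\in D_1$ by $0$. If the entry was heavy, $w(y)$
falls by one and each $w(y+u(a))$ falls by at most one. Otherwise none
of these numbers changes. So the new word lies in $D_1$, and $D_1$ is
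connected.

Finally, let $y+u(a)$ and $y'+u(a')$ be at distance $\delta$, where
$a\neq a'$. Then
\[
w(y')\geq w(y+u(a-a'))-\delta>w(y)+5d-\delta.
\]
The same inequality holds with $y$ and $y'$ exchanged. Adding the two
gives $\delta>5d$.
\end{proof}

A register is of little use while it is being rewritten. We therefore
keep two registers, and let each describe the changes made to the other.
In the following lemma $m$ may be any length.

\begin{lemma}
\label{lem:graph}
Let $W$, $T$, $h$, $u$ and $D_1$ be as in Lemma~\ref{lem:register}.
Suppose that $m\geq2h$ and $T\geq|E_m|$. Let
$C\subseteq D_1\times D_1\times F^{m-2h}$ be non-empty and linked, and
let
\[
X=\{c+(u(a),u(b),0): a,b\in W,\ c\in C\}.
\]
Then $|X|=T^2|C|$, and $X$ is the vertex set of a legible graph with
$12$ labels. The ends of any arc differ in fewer than $2d$ cells outside
the first $2h$. If $C$ has minimum distance at least $d$, then so
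does~$X$.
\end{lemma}
\begin{proof}
By Lemma~\ref{lem:register}, words of $X$ arising from different pairs
$(a,b)$ are at distance more than $5d$. This proves the statements about
cardinality and minimum distance, and allows us to write the vertices as
triples $(a,b,c)$.

Let $\gamma:W\rightarrow W$ be the cyclic shift of coordinates, and let
$\varepsilon$ be the first unit vector of $W$. Choose a surjection
$\eta:W\rightarrow E_m$. From each vertex we draw an arc for each of the
following moves, each of which alters one component of the triple:
\begin{align*}
&1^\pm:\ a\mapsto a\pm b, & &2^\pm:\ a\mapsto a\pm\gamma b,
& &3^\pm:\ a\mapsto a\pm\varepsilon,\\
&4^\pm:\ b\mapsto b\pm a, & &5^\pm:\ b\mapsto b\pm\gamma^{-1}a,
& &6^\pm:\ c\mapsto c\pm\eta(a).
\end{align*}
A move $6^\pm$ is allowed only when its result lies in $C$. The label of
an arc is the name of its move. Changing the sign of a move reverses the
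arc, so in-degrees and out-degrees are equal, and they are clearly
positive. Only the moves $6^\pm$ affect cells beyond the first $2h$, and
they alter fewer than $2d$ cells.

We next show that the graph is connected. Let $G$ be the group of
permutations of $W\times W$ generated by the first five moves. Applying
$2^+$, $5^-$ and $2^+$ in turn gives
\[
(a,b)\mapsto(a+\gamma b,b)\mapsto(a+\gamma b,-\gamma^{-1}a)
\mapsto(\gamma b,-\gamma^{-1}a).
\]
Similarly $1^+$, $4^-$ and $1^+$ give $(a,b)\mapsto(b,-a)$. So $G$
contains $(a,b)\mapsto(\gamma a,\gamma^{-1}b)$. Conjugating $3^+$ by
powers of this map, we obtain the translations of $a$ by all unit
vectors. Hence $G$ contains all translations of $a$ and, on conjugating
by $(a,b)\mapsto(b,-a)$, all translations of $b$. Thus any two vertices
with the same $c$ are joined by a path. If $c,c'\in C$ differ in fewer
than $2d$ cells, then $c'-c=\eta(a)$ for some $a$, and move $6^+$ joins
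$(a,0,c)$ to $(a,0,c')$. As $C$ is linked, the graph is connected.

It remains to check the condition on hybrids. Take two arcs with the
same label, leaving $(a,b,c)$ and $(a',b',c')$, that have hybrids at
distance less than $d$. For the labels $3^\pm$ the increment is
constant. For $1^\pm$ and $2^\pm$ the increment depends only on $b$.
These moves leave the second block of $h$ cells unchanged, so the two
initial vertices differ in fewer than $d$ cells of that block, and
Lemma~\ref{lem:register} gives $b=b'$. For $4^\pm$, $5^\pm$ and $6^\pm$
the increment depends only on $a$. These moves change fewer than $2d$
cells of the first block. So the two initial vertices differ in fewer
than $2d+d+2d$ cells of that block, and Lemma~\ref{lem:register} gives
$a=a'$. In every case the increments agree.
\end{proof}

We can now prove our main result.

\begin{theorem}
\label{thm:general}
There is an absolute constant $K$ such that
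\[
q^{-Kd}A_q(n,d)\leq P_q(n,d)\leq A_q(n,d)
\]
for all integers $q\geq2$ and $n\geq d\geq1$.
\end{theorem}
\begin{proof}
The upper bound is~\eqref{eqn:upper}. If $L<L_0$ then
$A_q(n,d)\leq q^n\leq q^{L_0d}$, and the lower bound is trivial for
$K\geq L_0$. By Theorem~\ref{thm:large}, we may therefore assume that
$L\geq L_0$ and $L>2q$.

Let $f$, $m$ and $\ell$ be as in Section~\ref{sec:construction}. Let $T$
be the least power of $p$ with $T\geq(2qL)^{2d}$, so that $T\geq|E_m|$
by~\eqref{eqn:E}. Then $L^{2d}\leq2T\leq L^{5d}$. Setting
$h=\lceil8\ln(2T)\rceil$, we find that
\[
40d\leq h\leq41\,d\ln L\quad\text{and}\quad 2h<m.
\]
Let $D_1$ be given by Lemma~\ref{lem:register}. The set
\[
Z=\{1,\ldots,2h\}\cup\{m+1,\ldots,\ell\}
\]
has at most $100\,d\ln L$ cells, so Lemma~\ref{lem:cyclic} provides a
set $D_0$ of words on the cells $2h+1,\ldots,m$. The product
$D_1\times D_1\times D_0$ is a connected subset of $F^m$, of density at
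least $q^{-142d}/(T^2\ell)$. By Lemma~\ref{lem:linked}, it contains a
linked code $C$ of minimum distance at least $d$ with
\[
|C|\geq\frac{q^{-178d}}{T^2\ell}A_q(n,d).
\]

The graph that Lemma~\ref{lem:graph} builds from $C$ satisfies the
conditions of Construction~\ref{con:sequence}. For the $12$ flags we
take distinct strings of four bits, repeat each bit $d$ times, and pad
to length $f$. By Lemma~\ref{lem:sequence},
\[
P_q(n,d)\geq\ell\,T^2|C|\geq q^{-178d}A_q(n,d).\qedhere
\]
\end{proof}

We have made no effort to reduce the constant $K$. To draw some
consequences, write $t=\lfloor(d-1)/2\rfloor$. We use two standard
facts~\cite{MacWilliamsSloane}. The sphere-packing bound implies that
$A_q(n,d)\leq q^n/\binom{n}{t}$. For fixed $d$, shortened BCH codes
(with a parity check added when $d$ is even) are binary linear codes of
length $n$, minimum distance at least $d$ and redundancy at most
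$t\log_2n+O(1)$.

\begin{corollary}
\label{cor:main}
Let $n\rightarrow\infty$.
\begin{enumerate}
\item If $q$ and $d$ are fixed, then $P_q(n,d)=\Theta(A_q(n,d))$. In
particular $P_2(n,d)=\Theta(2^n/n^t)$, and the least redundancy of a
binary $(n,d)$-robust sequence is $t\log_2n+O(1)$.
\item If $q$ is fixed, $d\geq3$ and $d=o(n)$, then the least redundancy
of an $(n,d)$-robust sequence is $1+o(1)$ times the least redundancy of
a code of length $n$ and minimum distance $d$.
\end{enumerate}
\end{corollary}
\begin{proof}
The first part is immediate from Theorem~\ref{thm:general} and the facts
above. In the second part, the two redundancies differ by at most $Kd$.
Both are at least $t\log_q(n/t)$, where $t\geq d/4$ and
$n/t\rightarrow\infty$.
\end{proof}

Our constructions spend $\Theta(d)$ symbols on flags and margins. We do
not know whether this is necessary.

\begin{question}
Is there a constant $c>0$, depending only on $q$, such that
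$\liminf_{n\rightarrow\infty}P_q(n,d)/A_q(n,d)\geq c$ for every fixed
$d$?
\end{question}

\section{Robust positioning arrays}
\label{sec:arrays}

An $N\times N$ array is \emph{$(n,d)$-robust} if its $n\times n$
subarrays at distinct positions are at distance at least $d$. For a
binary array with $d$ fixed, the sphere-packing bound shows that
$(N-n+1)^2=O(2^{n^2}/n^{2t})$. We show that this bound is of the right
order. The construction runs one Euler circuit down the array and
another across it, and uses a linear code to protect both at once.

\begin{theorem}
\label{thm:arrays}
Let $d$ be fixed, and let $t=\lfloor(d-1)/2\rfloor$. As
$n\rightarrow\infty$, the largest binary $(n,d)$-robust square array has
$\Theta(2^{n^2}/n^{2t})$ entries.
\end{theorem}
\begin{proof}
Only the lower bound needs proof. We take $n$ to be large, and allow
implied constants to depend on $d$. The array will be tiled by
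$n\times n$ frames, with cells $\Omega=\ZZ_n\times\ZZ_n$. Rows and
columns are numbered from $1$ to $n$.

We first lay out a frame. Let $\Phi$ consist of the cells of the last
row in columns $3,\ldots,4d+2$. Let $\Phi'$ consist of the cells of the
last column in rows $1,\ldots,4d$. Let $Z$ be the union of $\Phi$,
$\Phi'$ and the first two columns. Then $|Z|=2n+8d$, and each row has at
most $4d+2$ cells in $Z$.

Choose a set $H$ of $\lceil8\ln(2n^2)\rceil$ cells in the first row,
between columns $3$ and $n/2$, such that the differences between
distinct column numbers are all distinct. A greedy choice succeeds, as
$|H|^3=o(n)$. Every shift of $H$ lies in a single row, and every
non-zero shift meets $H$ in at most one cell. So
Construction~\ref{con:marker} applies with $\Delta=9d$ and
$\lambda=4d+3$. It gives a connected set $D_0$ whose density is at least
a constant times $n^{-2}$. Each condition defining $D_0$ involves only
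one row. Hence $D_0=D\times D'$, where $D$ and $D'$ are connected sets
of words on the cells outside $Z$ in, respectively, the first
$\lfloor n/2\rfloor$ rows and the remaining rows. Both have density at
least that of $D_0$, so
\begin{equation}
\label{eqn:balance}
\bigl|\log_2|D|-\log_2|D'|\bigr|\leq n+O(\log n).
\end{equation}

Take a binary linear code $B$ of minimum distance at least $d$ on the
cells outside $\Phi\cup\Phi'$, with redundancy $r\leq2t\log_2n+O(1)$.
After permuting its coordinates, we may assume that its $r$ check cells
lie in the first column, and that its other cells form an information
set. Let $T$ be the least power of $2$ with $T\geq|E_{n^2}|$, and apply
Lemma~\ref{lem:register} with $h=40d+\lceil8\ln(2T)\rceil=O(\log n)$.
Reserve four further blocks of $h$ cells in the first column as
registers. This leaves $\nu=2n-r-4h$ spare cells in the first two
columns.

We divide the information cells of $B$ into two sets. The set $U$
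consists of two registers, the cells of $D$, and $\nu_1$ spare cells.
The set $U'$ consists of the other two registers, the cells of $D'$, and
the remaining $\nu_2=\nu-\nu_1$ spare cells. Apply Lemma~\ref{lem:graph}
to the connected sets
\[
D_1\times D_1\times D\times F^{\nu_1}\quad\text{and}\quad
D_1\times D_1\times D'\times F^{\nu_2}.
\]
We obtain legible graphs with vertex sets $X\subseteq F^U$ and
$X'\subseteq F^{U'}$. Since $\nu=2n-O(\log n)$,
inequality~\eqref{eqn:balance} allows us to choose $\nu_1$ so that $|X|$
and $|X'|$ are within a factor of $2$ of each other. Moreover, for some
constant $c>0$,
\begin{equation}
\label{eqn:size}
|X||X'|=T^4|D_1|^4|D_0|2^\nu\geq c\,2^{4h}\,\frac{2^{n^2-|Z|}}{n^2}\,2^\nu
=c\,\frac{2^{n^2-8d-r}}{n^2}.
\end{equation}

Take Euler circuits in the two graphs, with successive vertices $(x_i)$
and $(x'_j)$, indexed modulo the lengths of the circuits. Write $[x,x']$
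for the codeword of $B$ that equals $x$ on $U$ and $x'$ on $U'$. Encode
the $12$ labels as flags of length $4d$ at mutual distance at least $d$.
The frame in row $i$ and column $j$ of the tiling holds $[x_i,x'_j]$,
together with the flag of arc $i$ of the first circuit in $\Phi$, and
the flag of arc $j$ of the second circuit in $\Phi'$. This defines a
doubly periodic array.

Consider a window whose top left corner is the cell $(\alpha,\alpha')$
of frame $(i,j)$. It contains each cell of $\Omega$ once, and so defines
a word $y\in F^\Omega$. The last row of $y$ comes from row $i$ of the
tiling, and its last column from column $j$. So $y$ shows the flags of
arcs $i$ and $j$. At any other cell $(v,v')$, the linearity of $B$ shows
that $y$ agrees with
\begin{equation}
\label{eqn:window}
[x_i,x'_j]+\mathbf{1}_{v<\alpha}\,[x_{i+1}-x_i,0]
+\mathbf{1}_{v'<\alpha'}\,[0,x'_{j+1}-x'_j].
\end{equation}
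In particular, $y$ is a hybrid of arc $i$ on $U$ and a hybrid of arc $j$
on $U'$. It differs from a word of $D_0$ in fewer than $4d$ cells
outside $Z$.

Suppose that two windows are at distance less than $d$. By
Lemma~\ref{lem:marker} with $\kappa=4d$, their corners are at the same
cell $(\alpha,\alpha')$. So they show the same flags and, as both graphs
are legible, the corresponding arcs have the same increments.
By~\eqref{eqn:window}, the difference of the two windows is then a
codeword of $B$. It has weight less than $d$, and so is zero. Thus in
each circuit the two arcs have the same initial vertex and the same
label, and so coincide. The two windows are therefore at the same
position modulo the periods of the array.

Both periods are at least $N=n\min(|X|,|X'|)$, so any $N\times N$
subarray is $(n,d)$-robust. By~\eqref{eqn:size},
\[
N^2\geq\tfrac12n^2|X||X'|\geq\tfrac12c\,2^{n^2-8d-r}.
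\]
Since $r\leq2t\log_2n+O(1)$, the theorem follows.
\end{proof}

\end{document}
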